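\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\s{\sigma}
\def\hs{\hat\sigma}
\def\om{\omega}
\def\ka{\kappa}
\def\vs{\varsigma}
\def\RR{{\cal R}}
\def\MM{{\cal M}}
\def\EE{{\cal E}}
\def\LL{{\cal L}}
\def\se{\mathsf e}
\def\sff{\mathsf f}
\def\sg{\mathsf g}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newenvironment{proof}{\par\noindent{\bf Proof:} }{\hfill$\square$\par\medskip}

\title{Folded Ruijsenaars-Schneider models\\ and the general van Diejen system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We classify the $Z_2$ foldings $(q,\theta)\to(-q,-\theta)$ of the rational, hyperbolic and elliptic Ruijsenaars-Schneider models at non-torsion coupling, on the phase space completed by collisions. Rigid clusters of arbitrarily many particles can be frozen at the half-periods. Each folding is a van Diejen system whose $2$, $4$ or $8$ one-body couplings are independent integer or half-integer multiples of the two-body coupling. Continuation in these integers gives a closed formula, in the form of one Cauchy determinant, for a complete set of commuting Hamiltonians of the classical elliptic van Diejen system with nine arbitrary couplings and any number of particles.
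\end{abstract}

\section{Introduction}

The aim of this paper is to derive the classical van Diejen systems, with all their couplings and all their higher Hamiltonians, from the type $A$ Ruijsenaars-Schneider (RS) model~\cite{RS,R87} by folding.

These systems describe $N$ particles with one two-body coupling $\eta$, in an external field with four couplings in the hyperbolic case and eight in the elliptic case. The hyperbolic Hamiltonians are all known explicitly~\cite{vD1}. In the elliptic case van Diejen~\cite{vD2} found the first Hamiltonian, proved integrability for $N=2$ and obtained partial results for larger $N$. Integrability in general was proved by Komori and Hikami~\cite{KH} and by Rains~\cite{Ra}. Chalykh~\cite{Ch} constructed a Lax matrix for all nine couplings, after a two-coupling hyperbolic case had been solved in~\cite{PG}; see~\cite{CR} for the geometry of the five-coupling system. These works produce the higher elliptic Hamiltonians from products of operators or matrices, or by an existence argument. We know of no closed formula for them that has been proved for all $N$ and unconstrained couplings.

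Folding, proposed in~\cite{R88} and developed in~\cite{CHY,AR1}, has so far reached only a few special values of the couplings. Avan and Rollet~\cite{AR2} froze one particle at each half-period. They obtained the $C^{(2)}_{N+1}$ model, with one-body couplings $(\eta,\eta,\eta/2,\eta/2)$, and discarded all further foldings because frozen particles would then coincide. They conjectured that folded models are nevertheless the right starting point for the general hyperbolic and elliptic systems.

Collisions, however, are not singular on Wilson's completed phase space~\cite{Wi}. We determine every component of the fixed locus of the folding there (Theorem~\ref{T1}). At each half-period one may freeze a cluster of $k^2$ particles together with a cluster of $m(m+1)$ particles, for any $k\in\Z$ and $m\in\N=\{0,1,\dots\}$, and nothing else. The resulting system is van Diejen's, with couplings $k\eta$ and $(m+\frac12)\eta$ at that half-period, and we compute all its Hamiltonians (Theorem~\ref{T2}). The formulas are analytic in the couplings, and the values reached by folding are numerous enough to force commutativity for all values (Theorem~\ref{T3}). The only commutativity result used for this is that of the type $A$ model.

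The closest precedent for Theorem~\ref{T1} is the description by Bonnaf\'e and Maksimau~\cite{BM} of fixed loci in rational Calogero-Moser spaces, whose components are labelled by cores of partitions. Reductions of Calogero-Painlev\'e systems to fixed loci appear in~\cite{BGS}. Several of our tools are adapted from elsewhere. Lemma~\ref{L1} is a matrix form of the factorization property of~\cite{Wi,BFN}, Lemma~\ref{L2} uses a reordering argument of the kind found in~\cite{EG}, and Proposition~\ref{P2} follows the rigidity argument of Katz~\cite{Ka} in the quiver form of Crawley-Boevey~\cite{CB}.

\section{The folded Ruijsenaars-Schneider models}

\subsection{The completed $A_{n-1}$ phase space}

All variables are complex. Let $\s(x)$ be $x$, or $\frac2\nu\sinh\frac{\nu x}2$, or the Weierstrass sigma function, and let $\Gamma$ be its lattice of zeros. The group $R=\frac12\Gamma/\Gamma$ has order $1$, $2$ or $4$; we fix representatives $\om_r$ with $\om_0=0$. Put $\s_0=\s$. For $r\ne0$ let $\s_r$ be $\cosh\frac{\nu x}2$ or the Weierstrass co-sigma function; it is even and $\s_r(0)=1$. For $\om\in\frac12\Gamma$ of class $r$,
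\begin{equation}\label{sig}
\s(x+\om)={\rm const}\cdot e^{\zeta_\om x}\s_r(x),\qquad \s(2x)=2\prod_{s\in R}\s_s(x),
\end{equation}
where $\zeta_\om$ is additive in $\om$. We assume that $\eta$ is {\it non-torsion}: $j\eta\notin\Gamma$ for all $j\ge1$. Set $v_r(x)=\s_r(x+\eta)/\s_r(x)$ and $v=v_0$. The RS Hamiltonians
\begin{equation}\label{h}
h_l=\sum_{I\subset\{1,\dots,n\},\ |I|=l}\ \prod_{i\in I}y_i\prod_{i\in I,\ k\notin I}v(q_i-q_k)
\end{equation}
Poisson-commute for the form $\sum dq_i\wedge d\log y_i$~\cite{RS,R87}. The rapidities of~\cite{AR2} are recovered by the canonical substitution $y_i=e^{-\beta\theta_i}\prod_{k\ne i}\big(v(q_k-q_i)/v(q_i-q_k)\big)^{1/2}$. The folding is the symplectic involution $\iota:(q_i,y_i)\mapsto(-q_i,y_i^{-1})$, acting on unordered configurations. It satisfies $h_l\circ\iota=h_{n-l}/h_n$.

We first complete the rational model, for which $v$ is $v^\circ(x)=(x+\eta)/x$. Let $\RR_n$ be the set of conjugacy classes of pairs of $n\times n$ matrices $(Q,L)$, with $L$ invertible, such that
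\begin{equation}\label{rk}
[Q,L]+\eta L=\se\,\sff
\end{equation}
for some column $\se$ and row $\sff$. With $\check Q=LQL^{-1}$ and $\sg=\frac12\sff L^{-1}$, this reads $Q-\check Q+\eta=2\se\sg$. In particular $\sg\se=n\eta/2\neq0$.

The pair $(L^{-1}Q,L)$ identifies $\RR_n$ with the open set $\det L\ne0$ in Wilson's space. By~\cite{Wi} it is a smooth connected affine variety of dimension $2n$, and each pair $(Q,L)$ acts irreducibly on $\C^n$. Its symplectic form $\Omega$ is induced by $d\big(\tr QL^{-1}dL+2\sg\,d\se\big)$.

The eigenvalues of $Q$ are the {\it positions}. Two numbers are {\it linked} if they differ by $0$ or $\pm\eta$, and a point is {\it regular} if no two of its positions are linked. Regular points are dense. They are given by
\[
Q={\rm diag}(q_i),\qquad L_{ij}=\frac{\eta}{q_i-q_j+\eta}\;y_i\prod_{k\ne i}v^\circ(q_i-q_k),
\]
and there $\Omega=\sum dq_i\wedge d\log y_i$~\cite{R88,FK}. By Cauchy's formula the principal minors of $L$ are the terms of (\ref{h}) for $v=v^\circ$. It follows that $\det L=\prod y_i$ and that $\iota$ extends as $(Q,L)\mapsto(-Q,L^{-1})$.

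For a symmetric function $F(x_1,\dots,x_l)$ and a function $g(x)$, holomorphic near the positions, put
\[
E_l[F]=\tr_{\wedge^l\C^n}\big(F(Q^{(1)},\dots,Q^{(l)})\,L^{\otimes l}\big),\qquad
\EE[g]=\det(1+g(Q)L)=\sum_lE_l[g^{\otimes l}],
\]
where $Q^{(i)}$ acts on the $i$-th tensor factor. At a regular point, $E_l[F]$ is the rational sum (\ref{h}) with an extra factor $F(q_I)$ in each term.

Suppose that at some point $\EE[g]=\sum_Ae_A\prod_{x\in A}g(x)$ for all polynomials $g$, where $A$ runs over sub-multisets of the positions. Then at that point
\begin{equation}\label{amp}
E_l[F]=\sum_{|A|=l}e_AF(A).
\end{equation}
Indeed both sides depend linearly on a finite jet of $F$, and the $g^{\otimes l}$ span the symmetric polynomials. We call the $e_A$ the {\it amplitudes} of the point.

\begin{lemma}\label{L1}
Let $U_1,U_2\subset\C$ be open, with no element of $U_1$ linked to an element of $U_2$. Concatenation of the coordinates of regular points extends to a symplectic isomorphism $(p_1,p_2)\mapsto p_1*p_2$. It maps the pairs of points $p_a\in\RR_{n_a}$ with positions in $U_a$ onto the points of $\RR_{n_1+n_2}$ with $n_a$ positions in $U_a$. It commutes with $\iota$. With $G_a(x)=\det v^\circ(x-Q_a)$,
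\begin{equation}\label{comp}
E_l[F]=\sum_{l_1+l_2=l}(E_{l_1}\otimes E_{l_2})\left[F(x,x')\,\frac{\prod_iG_2(x_i)\prod_kG_1(x'_k)}{\prod_{i,k}v^\circ(x_i-x'_k)\,v^\circ(x'_k-x_i)}\right].
\end{equation}
\end{lemma}

\begin{proof}
Take $Q=Q_1\oplus Q_2$, $\se=(G_2(Q_1)\se_1,G_1(Q_2)\se_2)$ and $\sff=(\sff_1,\sff_2)$. Give $L$ the diagonal blocks $G_2(Q_1)L_1$ and $G_1(Q_2)L_2$. The off-diagonal blocks of (\ref{rk}) are Sylvester equations with disjoint spectra, so they determine the rest of $L$ holomorphically. Conversely, the spectral projectors of $Q$ recover the diagonal blocks, hence $L_1$ and $L_2$.

On regular points these two maps are concatenation and its inverse. By density, $\det L=\det L_1\det L_2$ holds for both maps, so they preserve invertibility. The remaining assertions hold at regular points, hence everywhere.
\end{proof}

\begin{lemma}\label{L2}
The ring of regular functions on $\RR_n$ is generated by the $\tr Q^d$, by $1/\det L$, and by the $\EE[g]$ with $g$ polynomial.
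\end{lemma}

\begin{proof}
By~\cite{Pr} it is generated by $1/\det L$ and the traces of words in $Q,L$. Let ${\cal A}_d$ be the algebra generated by the traces of words with at most $d$ letters $Q$.

We first show, by induction on $d$, that $\sff U\se\in{\cal A}_d$ for a word $U$ with $d$ letters $Q$. By (\ref{rk}), exchanging adjacent letters $Q,L$ of $U$ changes $\sff U\se$ by $\pm(\sff U_1\se\,\sff U_2\se-\eta\,\sff U_1LU_2\se)\in{\cal A}_{d-1}$. So we may replace $U$ by its symmetrization $\bar U$. Since $\tr\big((sQ+tL)^j[Q,L]\big)=0$, we have $\tr(\bar U[Q,L])=0$, and thus $\sff\bar U\se=\eta\tr\bar UL\in{\cal A}_d$.

By (\ref{rk}) again, the trace of a word with $d$ letters $Q$ and $b\geq1$ letters $L$ is independent of their order modulo ${\cal A}_{d-1}$. The coefficient of $t^d$ in $\tr\big((1+tQ)^dL\big)^b$ is a positive combination of such traces. By Newton's identities it is a polynomial in the $\EE[g]$. Induction on $d$ finishes the proof.
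\end{proof}

\begin{lemma}\label{L3}
A submanifold of $\RR_n$ on which the positions are constant is isotropic.
\end{lemma}

\begin{proof}
Pairs formed by a matrix with given spectrum and a vector fall into finitely many $GL_n$-orbits, because the centralizer of a Jordan block has finitely many orbits on vectors. So, locally on a dense open subset of the submanifold, each of $(Q,\se)$ and $(\check Q,\se)$ stays in one orbit. Choose representatives with $Q$ and $\se$ constant. For tangent vectors $\delta_1,\delta_2$ put $\xi_i=\delta_iL\,L^{-1}$. Then $\delta_i\check Q=[\xi_i,\check Q]$, and
\[
\Omega(\delta_1,\delta_2)=-\tr\big(\check Q[\xi_1,\xi_2]\big)=-\tr(\xi_1\,\delta_2\check Q).
\]
This is unchanged if we add to $\xi_1$ a matrix commuting with $\check Q$. As $(\check Q,\se)$ stays in one orbit, we may therefore assume $\xi_1\se=0$. Since $\delta_2\check Q=-2\se\,\delta_2\sg$, the trace vanishes.
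\end{proof}

We now pass to general $\Gamma$. Call a multiset of positions {\it admissible} if positions linked modulo $\Gamma$ are actually linked. Since $\eta$ is non-torsion, every configuration on $\C/\Gamma$ has an admissible lift: lift each of its classes modulo $\Gamma+\eta\Z$ into one coset of $\eta\Z$. Write
\[
\hs(x)=\s(x)/x,\qquad \rho(x)=\hs(x+\eta)/\hs(x),\qquad v=v^\circ\rho,\qquad G(x)=\det\rho(x-Q).
\]
The function $\rho$ is finite and non-zero at all differences of admissible positions. Hence
\begin{equation}\label{hE}
h_l=E_l\Big[\prod_iG(x_i)\Big/\prod_{i,i'}\rho(x_i-x_{i'})\Big]
\end{equation}
extends (\ref{h}) holomorphically to the admissible points of $\RR_n$.

For $\om_1,\dots,\om_n\in\frac12\Gamma$ of classes $r_1,\dots,r_n$, consider the canonical substitution
\begin{equation}\label{shift}
q_i=x_i+\om_i,\qquad y_i=\tilde y_i\prod_k\exp(\eta\,\zeta_{\om_k-\om_i}).
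\end{equation}
By (\ref{sig}) it turns (\ref{h}) into the same expression in $\tilde y$, with $v_{r_i+r_k}(x_i-x_k)$ in place of $v(q_i-q_k)$. If linked particles receive the same $\om_i$, it extends to non-regular points by Lemma~\ref{L1}: one translates each $Q_a$ and rescales each $L_a$.

When all $\om_i\in\Gamma$ the $h_l$ are unchanged, and any two admissible lifts of a configuration are related in this way. Cover ${\rm Sym}^n(\C/\Gamma)$ by small open sets with admissible lifts, and glue the corresponding open subsets of $\RR_n$ by (\ref{shift}). The cocycle condition holds because $\zeta$ is additive. The result is the {\it completed phase space} $\MM_n$. It is a symplectic manifold carrying the involution $\iota$ and the commuting holomorphic functions $h_l$. For $\Gamma=0$ it is $\RR_n$.

\subsection{Frozen clusters}

The {\it string} of length $\ell$ is $\Sigma_\ell=\{(j-\frac{\ell+1}2)\eta:\ 1\le j\le\ell\}$. For an even or odd function $f$, put $\rho_f(x)=f(x+\eta)/f(x)$, and write $f(x\pm a)$ for $f(x+a)f(x-a)$. Telescoping gives
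\begin{align}
\prod_{c\in\Sigma_\ell}\rho_f(x+c)&=\frac{f(x+\frac{\ell+1}2\eta)}{f(x-\frac{\ell-1}2\eta)},\label{t1}\\
\prod_{c\in\Sigma_\ell,\ c'\in\Sigma_{\ell'}}\frac1{\rho_f(x+c-c')\,\rho_f(-x-c+c')}&=\frac{f(x\pm\frac{\ell-\ell'}2\eta)}{f(x\pm\frac{\ell+\ell'}2\eta)}.\label{t2}
\end{align}
For $\ka\in\frac12\N$, let $\epsilon\in\{0,\frac12\}$ be its fractional part, and let $S_\ka$ be the set of positive integers among $2\ka-1,2\ka-3,\dots$. Let $\Phi_\ka$ be the union, with multiplicities, of the $\Sigma_\ell$ for $\ell\in S_\ka$. It has $\lfloor\ka^2\rfloor$ elements, and $j\eta$ occurs $\ka-|j|$ times for $j\in\ka+\Z$, $|j|<\ka$. Let $\vs=\pm1$ if $\epsilon=0$, and $\vs=-1$ if $\epsilon=\frac12$.

\begin{prop}\label{P1}
There is an isolated fixed point $p_{\ka,\vs}$ of $\iota$ in $\RR_{\lfloor\ka^2\rfloor}$, with positions $\Phi_\ka$, at which
\begin{equation}\label{cr}
\EE[g]=\sum_{B\subset S_\ka}\ \prod_{\ell\in B}\Big(e_\ell\prod_{c\in\Sigma_\ell}g(c)\Big)\prod_{\ell<\ell'\in B}\Big(\frac{\ell-\ell'}{\ell+\ell'}\Big)^2,
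\qquad
e_\ell=\frac{\vs}{\ell\eta}\,\frac{\prod_{c\in\Sigma_\ell}(c+\ka\eta)}{\prod'_{c\in\Sigma_\ell}(c+\epsilon\eta)}.
\end{equation}
The prime omits the one vanishing factor.
\end{prop}

We call these points {\it crystals}. For $\ka=0$ or $\frac12$ the crystal is empty.

\medskip
\begin{proof}
Scale $Q$ so that $\eta=1$, and put $d=\lfloor\ka\rfloor\geq1$, $d'=\lceil\ka\rceil$.

{\it Step 1: separate strings.} Take $Q={\rm diag}(x+\frac12,\dots,x+d'-\frac12)$. Let $L_{j,j+1}=1$ and $L_{j1}=(-1)^{j-1}c_j$ with $c_{d'}\ne0$, all other entries being zero. Then $([Q,L]+L)_{ij}=(i-j+1)L_{ij}$ vanishes outside the first column, so (\ref{rk}) holds. Only the leading principal minors of $L$ can be non-zero, and
\[
\EE[g]=\sum_{j=0}^{d'}c_j\,\frac{\gamma(x+j)}{\gamma(x)},\qquad c_0=1,\qquad g(x)=\frac{\gamma(x+\frac12)}{\gamma(x-\frac12)}.
\]
Here ratios of $\gamma$ are only a notation for products of values of $g$.

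Compose $d$ such points with $x_i-x_{i'}\notin\Z$. By (\ref{t2}), the denominator in (\ref{comp}) contributes, for two strings,
\[
\frac{(x+j-x'-j')(x-x')}{(x+j-x')(x-x'-j')}.
\]
Apart from $x+j-x'-j'$, every factor here and in the numerator of (\ref{comp}) is non-zero and depends on at most one summation index. We absorb these factors into the $c_j$. Thus, for any $c_{ij}$ with $c_{i0}=1$ and $c_{id'}\neq0$, there is a point of $\RR_{dd'}$ with
\begin{equation}\label{str}
\EE[g]=\sum_{j_1,\dots,j_d}\frac{\Delta(x_1+j_1,\dots,x_d+j_d)}{\Delta(x_1,\dots,x_d)}\prod_ic_{ij_i}\frac{\gamma(x_i+j_i)}{\gamma(x_i)},
\end{equation}
where $\Delta$ is the Vandermonde product. At this point $\det L=\prod_ic_{id'}$.

{\it Step 2: a Grassmannian.} Let $x_i\to i-\ka-\frac12$. All the generators in Lemma~\ref{L2} converge, so the points converge in $\RR_{dd'}$. The limit has positions $\Phi_\ka$. Let $V$ have a basis $u_s$, $s=\frac12-\ka,\dots,\ka-\frac12$, and let $W\subset V$ be spanned by the $d$ vectors $\sum_jc_{ij}u_{x_i+j}$. By the Cauchy-Binet formula, (\ref{str}) becomes
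\begin{equation}\label{gr}
\EE[g]=\sum_{|J|=d}\frac{\pi_J(W)\,\Delta(J)\,\gamma_J}{\pi_{J_-}(W)\,\Delta(J_-)\,\gamma_{J_-}},\qquad\gamma_J=\prod_{s\in J}\gamma(s).
\end{equation}
Here the $\pi_J$ are Pl\"ucker coordinates, and $J_-$ and $J_+$ denote the $d$ lowest and the $d$ highest indices.

A generic $W\in{\rm Gr}(d,V)$ has a basis of this banded form: intersect it with the spans of $d'+1$ consecutive $u_s$. By Lemma~\ref{L2}, formula (\ref{gr}) therefore defines a regular map $W\mapsto p_W$ on the open set $\pi_{J_-}\pi_{J_+}\ne0$. The $\gamma_J/\gamma_{J_-}$ are distinct monomials in the values of $g$, so the ratios $\pi_J/\pi_{J_-}$ are linear combinations of the $\EE[g]$. Hence the map is an embedding. Its image has dimension $dd'$, and is Lagrangian by Lemma~\ref{L3}.

{\it Step 3: fixed points.} For $g$ non-vanishing on $\Phi_\ka$,
\[
\det(1+g(-Q)L^{-1})=\frac{\gamma_{J_+}}{\gamma_{J_-}\det L}\,\det(1+g(-Q)^{-1}L).
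\]
Replacing $g(x)$ by $1/g(-x)$ replaces $\gamma(s)$ by $\gamma(-s)$. Comparing with (\ref{gr}), and fixing the overall constant by $\EE[0]=1$, we get $\iota(p_W)=p_{\tau W}$, where $\tau u_s=u_{-s}$.

The eigenspace $W={\rm span}\{u_{-s}+\vs u_s:\ s>0\}$ of $\tau$ has dimension $d$ and lies in our open set. On its tangent space ${\rm Hom}(W,V/W)$, $\tau$ acts as $-1$. A linear symplectic involution that equals $-1$ on a Lagrangian subspace equals $-1$ everywhere, because its two eigenspaces are orthogonal. So $p_{\ka,\vs}:=p_W$ is an isolated fixed point.

{\it Step 4: amplitudes.} Expand (\ref{gr}) in the basis $u_{-s}+\vs u_s$, and let $B$ be the set of $\ell=2s$ for which $u_s$ is chosen. We have $\gamma(s)/\gamma(-s)=\prod_{c\in\Sigma_{2s}}g(c)$, and the coefficient is
\[
\vs^{|B|}(-1)^{\binom{|B|}2}\prod_{\ell\in B,\ \ell'\in S_\ka\setminus B}\frac{\ell'+\ell}{\ell'-\ell}
=\prod_{\ell\in B}\Big(\vs\prod_{\ell'\in S_\ka\setminus\{\ell\}}\frac{\ell'+\ell}{\ell'-\ell}\Big)\prod_{\ell<\ell'\in B}\Big(\frac{\ell-\ell'}{\ell+\ell'}\Big)^2.
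\]
The first bracket and the $e_\ell$ of (\ref{cr}) are both equal to
\[
\vs\,(-1)^{\lfloor\frac{\ell-1}2\rfloor}\,\frac{(\ka+\frac{\ell-1}2)!}{\ell\,(\ka-\frac{\ell+1}2)!\,\lfloor\frac{\ell-1}2\rfloor!\,\lfloor\frac\ell2\rfloor!}.
\]
\end{proof}

\begin{prop}\label{P2}
The isolated fixed points of $\iota$ in $\RR_n$ are exactly the points $p_{|k|,\sgn k}*p_{m+1/2,-1}$ with $k\in\Z$, $m\in\N$ and $n=k^2+m(m+1)$.
\end{prop}

\begin{proof}
These points are isolated fixed points by Lemma~\ref{L1}. They are distinct, since the positions determine $|k|$ and $m$, and the first crystal has $e_1=k$. It remains to bound the number of isolated fixed points.

At a fixed point there is a matrix $S$ with $SQS^{-1}=-Q$ and $SLS^{-1}=L^{-1}$. By Schur's lemma we may take $S^2=1$, which determines $S$ up to sign. Then $T=LS$ is an involution, and $Q+TQT+\eta=2\se\sg$. The left side commutes with $T$, so for exactly one sign of $S$ we have $T\se=\se$ and $\sg T=\sg$. With $P=\frac12(Q-TQT)$,
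\begin{equation}\label{data}
SQ=-QS,\quad TP=-PT,\quad T\se=\se,\quad\sg T=\sg,
\end{equation}
and $Q=P+\se\sg-\eta/2$. Put $s=\tr S$, $t=\tr T$ and $\delta=s^2+t(t-1)-n$.

Keep $S$ and $T$ fixed. The tuples $(X,Q,P,\se,\sg)$, with $X$ any matrix and the other entries subject to (\ref{data}), form a vector space of dimension $3n^2-z+n+t$. Here $z=n^2+(s^2+t^2)/2$ is the dimension of the product ${\cal Z}$ of the centralizers of $S$ and $T$. Impose the $n^2$ equations $XQ=(P+\se\sg-\eta/2)X$. A solution with $X$ invertible gives the fixed point $(Q,X^{-1}TXS)$. By the uniqueness of $S$, the solutions giving one fixed point form one ${\cal Z}$-orbit. If our point is isolated, it follows that $2n^2-z+n+t\le z$, that is, $\delta\ge0$.

Now take a second fixed point with the same $s$ and $t$, and denote its data by primes. Consider the linear maps
\begin{align*}
\partial_0(\xi,\psi,c)&=(\psi-\xi,\ \xi Q-Q'\xi,\ \psi P-P'\psi,\ \psi\se-c\,\se',\ c\,\sg-\sg'\psi),\\
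\partial_1(\dot X,\dot Q,\dot P,\dot\se,\dot\sg)&=\dot XQ-Q'\dot X+\dot Q-\dot P-\dot\se\,\sg-\se'\dot\sg .
\end{align*}
The source of $\partial_0$ is defined by $\xi S=S'\xi$, $\psi T=T'\psi$ and $c\in\C$; it has dimension $z+1$. The source of $\partial_1$ is defined by $\dot QS=-S'\dot Q$, $\dot PT=-T'\dot P$, $T'\dot\se=\dot\se$ and $\dot\sg T=\dot\sg$; it has dimension $3n^2-z+n+t$. We have
\[
\partial_1\partial_0(\xi,\psi,c)=\psi(Q-P-\se\sg)-(Q'-P'-\se'\sg')\psi=0.
\]
The map $\partial_1$ is onto the $n\times n$ matrices. Indeed, a matrix $\vartheta$ that is trace-orthogonal to its image intertwines $(Q',S',T')$ with $(Q,S,T)$, and satisfies $\sg\vartheta\dot\se=0$ for all $\dot\se$. If $\vartheta\ne0$ it is invertible, and $\dot\se=\vartheta^{-1}\se$ contradicts $\sg\se\ne0$.

Counting dimensions gives $\dim\ker\partial_0\ge1+\delta$. But an element of $\ker\partial_0$ is determined by $\xi$, which intertwines $(Q,L)$ with $(Q',L')$. Taking the two points equal, Schur's lemma gives $\delta=0$. Then $\ker\partial_0\neq0$ for any second point, so the two points coincide.

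An isolated fixed point is thus determined by $(s,t)$, where $n=s^2+t(t-1)$ and $t\equiv n$ mod $2$. Exactly one of the two solutions $t=m+1$ and $t=-m$ of $t(t-1)=m(m+1)$ has this parity. So there are at most as many isolated fixed points as pairs $(k,m)$.
\end{proof}

\subsection{Classification of the invariant submanifolds}

The fixed locus of a symplectic involution is a symplectic submanifold. We can now list its components.

\begin{theorem}\label{T1}
The connected components $\MM_{k,m}$ of the fixed locus of $\iota$ in $\MM_n$ are in bijection with the families $(k_r,m_r)_{r\in R}$ in $\Z\times\N$ such that
\[
n-\sum_{r\in R}\big(k_r^2+m_r(m_r+1)\big)=2N,\qquad N\in\N .
\]
The component $\MM_{k,m}$ has dimension $2N$. In the variables (\ref{shift}), its generic point is composed of $N$ pairs $(q_j,\tilde y_j)$, $(-q_j,\tilde y_j^{-1})$, and of two crystals centred at each $\om_r$:
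\[
p_{|k_r|,\vs_r}\quad\mbox{with}\quad\vs_r=(-1)^{m_r}\sgn k_r,\qquad\mbox{and}\qquad p_{m_r+1/2,-1}.
\]
\end{theorem}

\begin{proof}
Split a fixed point into {\it clusters} according to the classes of its positions modulo $\Gamma+\eta\Z$. The classes equal to their opposite are those of $\om_r$ and $\om_r+\eta/2$. These $2|R|$ classes are distinct because $\eta$ is non-torsion. Lift them into $\om_r+\frac12\eta\Z$ and centre them by (\ref{shift}). Lift the other classes to pairwise opposite cosets of $\eta\Z$.

The substitutions (\ref{shift}) for $(\om_i)$ and $(-\om_i)$ are exchanged by $\iota$, and they differ by a gluing map. So $\iota$ keeps its form in the centred variables. By Lemma~\ref{L1}, the fixed locus is locally a product
\begin{equation}\label{loc}
\prod_{\text{self-opposite clusters}}\RR_{n_\alpha}^{\,\iota}\ \times\prod_{\text{pairs of opposite clusters}}\RR_{n_\beta}.
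\end{equation}
Call a fixed point {\it standard} if its self-opposite clusters are crystals and its other clusters are single particles. A standard point has a well-defined label $(k,m)$, and every label allowed by the theorem occurs. The standard points with a given label form a connected set, since they are parametrized by the complement of countably many hypersurfaces in $\C^N\times(\C^*)^N$.

It therefore suffices to show that every fixed point has a neighbourhood in the fixed locus in which the standard points of one label form a residual set. By Baire's theorem that label is then unique and locally constant, and the components are the closures of these connected sets.

First let $\Gamma=0$, and let $Y$ be a component. Outside a proper analytic subset of $Y$, the multiplicities of the positions lying in $\frac12\eta\Z$ are constant. At such a point, the factors $\RR^{\,\iota}_{n_\alpha}$ of (\ref{loc}) have locally constant positions. They are symplectic, and isotropic by Lemma~\ref{L3}, so they are isolated points. By Proposition~\ref{P2} they are crystals. The crystals do not depend on the point, since the complement of a proper analytic subset of $Y$ is connected. In the remaining factors the positions vary freely. Thus, off countably many further hypersurfaces, the points of $Y$ are standard and have one label.

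For general $\Gamma$, apply this result to each factor $\RR^{\,\iota}_{n_\alpha}$ of (\ref{loc}). A generic nearby point of that factor consists of freely moving pairs and a constant frozen part. The positions of the frozen part are among those of the original cluster, so it is a single crystal. Removing the countably many hypersurfaces on which a moving position is congruent modulo $\Gamma+\eta\Z$ to another position, including its own opposite, leaves standard points with one label.
\end{proof}

\begin{cor}\label{C1}
The restrictions of the $h_l$ to $\MM_{k,m}$ Poisson-commute.
\end{cor}

\begin{proof}
We argue as in~\cite{AR2}. The functions $\frac12(h_l+h_{n-l}/h_n)$ commute and are $\iota$-invariant. Their flows are therefore tangent to the fixed locus, and are generated there by their restrictions. These restrictions equal those of the $h_l$.
\end{proof}

\noindent{\bf Remark 1:} A component contains regular points only if all $|k_r|\le1$ and all $m_r=0$. Among these, the empty label gives the $C_N$ model, $k_0=1$ gives the $BC_N$ model, and $k_0=k_1=1$ gives the hyperbolic $C^{(2)}_{N+1}$ model. All the other components lie entirely in the locus added by the completion.

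\section{The Lax operator and the folded Hamiltonians}

The RS Lax operator extends to the admissible points of $\RR_n$ as
\[
\LL(z)=G(Q)\,\Psi_z({\rm ad}\,Q)\,L,\qquad\Psi_z(x)=\frac{\s(z+x+\eta)}{\s(z)\,\hs(x+\eta)} .
\]
At a regular point this is, up to normalization, the Cauchy-type matrix of~\cite{R87}. Recall Frobenius' formula, valid for our three functions $\s$:
\begin{equation}\label{fro}
\det\frac{\s(z+x_i-x'_j)}{\s(z)\,\s(x_i-x'_j)}=\frac{\s\big(z+\sum_i(x_i-x'_i)\big)}{\s(z)}\,\frac{\prod_{i<j}\s(x_i-x_j)\,\s(x'_j-x'_i)}{\prod_{i,j}\s(x_i-x'_j)}.
\end{equation}
It gives $\det(1+u\LL(z))=\sum_lu^l\frac{\s(z+l\eta)}{\s(z)}h_l$ at regular points, hence everywhere. So on every $\MM_{k,m}$ the Hamiltonians are spectral invariants of the restricted RS Lax operator. We now compute them.

Let $a_r,b_r$ ($r\in R$) be complex numbers. Indices $i,j$ now run over $\pm1,\dots,\pm N$, with $q_{-j}=-q_j$ and $y_{-j}=y_j^{-1}$. We use two kinds of labels $\alpha$, each with a length $\ell_\alpha$ and a centre $q_\alpha$:
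\begin{itemize}
\item {\it particles} $\alpha=j$, of length $1$ and centre $q_j$;
\item {\it strings} $\alpha=(r,\ell)$ with $r\in R$ and $\ell\ge1$, of length $\ell$ and centre $\om_r$.
\end{itemize}
Define
\begin{align}
Z_j&=y_j\,w(q_j)\prod_{i\ne\pm j}v(q_j-q_i),\qquad w(x)=\prod_{s\in R}\frac{\s_s(x+a_s)\,\s_s(x+b_s)}{\s_s(x)^2},\label{Zj}\\
Z_{r,\ell}&=C_{r,\ell}\prod_{j}\frac{\s_r(q_j+\frac{\ell+1}2\eta)}{\s_r(q_j-\frac{\ell-1}2\eta)},\label{Zs}\\
C_{r,\ell}&=\frac{2^{2\ell-1}}{\big(\s(\eta)\s(2\eta)\cdots\s(\ell\eta)\big)^2}\prod_{c\in\Sigma_\ell}\ \prod_{s\in R}\s_{r+s}(c+a_s)\,\s_{r+s}(c+b_s),\label{Cs}\\
D_{\alpha\beta}&=\frac{\s(q_\alpha-q_\beta\pm\frac{\ell_\alpha-\ell_\beta}2\eta)}{\s(q_\alpha-q_\beta\pm\frac{\ell_\alpha+\ell_\beta}2\eta)}.\label{D}
\end{align}
Finally, summing over the finitely many sets $A$ of labels of total length $l$, put
\begin{equation}\label{H}
H_l=\sum_{A}\ \prod_{\alpha\in A}Z_\alpha\prod_{\{\alpha,\beta\}\subset A}D_{\alpha\beta}.
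\end{equation}

\begin{theorem}\label{T2}
On a dense open subset of $\MM_{k,m}$ there are local coordinates $(q_j,y_j)_{1\le j\le N}$ in which the symplectic form is $2\sum_{j=1}^Ndq_j\wedge d\log y_j$ and, for every $l$, $h_l=H_l$ with
\begin{equation}\label{latt}
a_r=k_r\eta,\qquad b_r=(m_r+\tfrac12)\eta .
\end{equation}
\end{theorem}

\begin{proof}
In the centred variables, the term $I$ of (\ref{h}) is
\[
\prod_{i\in I}\Big(\tilde y_i\prod_{i'\ne i}v_{r_i+r_{i'}}(x_i-x_{i'})\Big)\Big/\prod_{i\ne i'\in I}v_{r_i+r_{i'}}(x_i-x_{i'}),
\]
where $i,i'$ number all $n$ particles. By (\ref{amp}), (\ref{comp}), (\ref{hE}) and (\ref{cr}), the value of $h_l$ at a generic point of $\MM_{k,m}$ is obtained as follows. One sums over the sets $A$ made of moving particles and of strings of the crystals. Factors involving a moving particle, or two different crystals, are evaluated as they stand. Inside one crystal one writes $v=v^\circ\rho$, evaluates the factors $\rho$, and replaces the rest by the amplitude in (\ref{cr}). The diagonal factors $\rho(0)$ may be included in both products, since they cancel.

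We need one more identity. Multiplying (\ref{t1}) over $\ell\in S_\ka$ gives
\begin{equation}\label{t3}
\prod_{c\in\Phi_\ka}\rho_f(x-c)=\frac{f(x+\ka\eta)}{f(x+\epsilon\eta)}\,\phi(x),\qquad
\phi(x)=\prod_{0<t<\ka,\ t\in\ka+\Z}\frac{f(x+t\eta)}{f(x-t\eta)} .
\end{equation}
Note that $\phi(x)\phi(-x)=1$.

{\it Pairs of labels.} If $\alpha$ and $\beta$ are not in the same crystal, (\ref{t2}) and (\ref{sig}) give the factor $D_{\alpha\beta}$. If they are, (\ref{t2}) with $f=\hs$ and $x=0$ combines with the last product in (\ref{cr}) to give $D_{\alpha\beta}$ again.

{\it A moving particle.} By (\ref{t3}) its factor is
\[
\tilde y_j\,\varphi(q_j)\,v(2q_j)\prod_{i\ne\pm j}v(q_j-q_i)\prod_{s}\frac{\s_s(q_j+a_s)\,\s_s(q_j+b_s)}{\s_s(q_j)\,\s_s(q_j+\eta/2)} .
\]
Here $\varphi$ collects the functions $\phi$ and, for each $k_s<0$, the factor $\s_s(x-a_s)/\s_s(x+a_s)$. Thus $\varphi(x)\varphi(-x)=1$. The substitution $y_j=\tilde y_j\varphi(q_j)$ is canonical and respects $y_{-j}=y_j^{-1}$. By (\ref{sig}), $v(2x)=\prod_s\s_s(x+\eta/2)/\s_s(x)$. So the factor is $Z_j$.

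{\it A string $(r,\ell)$ of the crystal $p_{\ka,\vs}$.} By (\ref{t1}), the moving particles contribute the product in (\ref{Zs}).

For the contribution of its own crystal, (\ref{t1}) gives $\prod_{c,c'\in\Sigma_\ell}\rho(c-c')=\hs(\ell\eta)$. In (\ref{t3}) with the even function $f=\hs$ we have $\prod_{c\in\Sigma_\ell}\phi(c)=1$. Multiplying by $e_\ell$ yields
\[
\frac{\vs}{\s(\ell\eta)}\,\frac{\prod_{c\in\Sigma_\ell}\s(c+\ka\eta)}{\prod'_{c\in\Sigma_\ell}\s(c+\epsilon\eta)} .
\]
Any other crystal, centred at $\om_s$ and with parameters $\ka',\epsilon'$, contributes
\[
\prod_{c\in\Sigma_\ell}\frac{\s_{r+s}(c+\ka'\eta)}{\s_{r+s}(c+\epsilon'\eta)}\,\phi(c).
\]
Since $\Sigma_\ell=-\Sigma_\ell$, the product of the $\phi(c)$ is $1$ unless $\ell$ is odd and $s=r$. In that case it is $\phi(0)=(-1)^{m_r}$.

The total sign is therefore $-1$ for even $\ell$, and $\vs_r(-1)^{m_r}=\sgn k_r$ for odd $\ell$. Replacing $|k_s|$ by $k_s$ in $\prod_c\s_{r+s}(c+|k_s|\eta)$ has no effect unless $s=r$ and $\ell$ is odd, when it absorbs $\sgn k_r$. Altogether the crystals contribute
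\[
\frac{(-1)^{\ell-1}}{\s(\ell\eta)}\ \frac{\prod_{c,s}\s_{r+s}(c+a_s)\,\s_{r+s}(c+b_s)}{\prod'_{c,s}\s_s(c)\,\s_s(c+\eta/2)} .
\]
The arguments in the primed product are $t\eta/2$ for $t=1-\ell,\dots,\ell$. By (\ref{sig}) this product is $\prod_{t\ne0}\frac12\s(t\eta)$, and we obtain $C_{r,\ell}$.

Finally, under (\ref{latt}), $C_{r,\ell}=0$ for odd $\ell>2|k_r|$ and for even $\ell>2m_r$. So the strings absent from the crystals do not contribute to (\ref{H}).
\end{proof}

\section{Van Diejen versus folded Ruijsenaars-Schneider Hamiltonians}

From now on $a_r$ and $b_r$ are arbitrary, and the symplectic form is $\sum_{j=1}^Ndq_j\wedge d\log y_j$. The first function in (\ref{H}) is
\[
H_1=\sum_{j}y_j\,w(q_j)\prod_{i\ne\pm j}v(q_j-q_i)+\frac2{\s(\eta)^2}\sum_{r\in R}\ \prod_{s\in R}\s_{r+s}(a_s)\,\s_{r+s}(b_s)\prod_{j=1}^Nv_r(q_j)\,v_r(-q_j).
\]
This is the classical Hamiltonian of van Diejen~\cite{vD2}, in the gauge without square roots. In the elliptic case it has the nine couplings $\eta,a_r,b_r$.

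\begin{theorem}\label{T3}
For all $N$ and all complex $a_r,b_r$, the functions (\ref{H}) Poisson-commute, and $H_1,\dots,H_N$ are functionally independent. Moreover, fix $M\ge1$ and let ${\cal K}$ be the matrix indexed by the particles and the strings of length at most $M$, with entries
\[
{\cal K}_{\alpha\beta}=u^{\ell_\alpha}Z_\alpha\,\frac{\s(\ell_\alpha\eta)\ \s\big(z+q_\alpha-q_\beta+\frac{\ell_\alpha+\ell_\beta}2\eta\big)}{\s(z)\ \s\big(q_\alpha-q_\beta+\frac{\ell_\alpha+\ell_\beta}2\eta\big)} .
\]
Then
\[
\det(1+{\cal K})=\sum_{l=0}^Mu^l\,\frac{\s(z+l\eta)}{\s(z)}\,H_l+O(u^{M+1}).
\]
\end{theorem}

\begin{proof}
By Corollary~\ref{C1} and Theorem~\ref{T2}, the brackets $\{H_l,H_{l'}\}$ vanish for all couplings (\ref{latt}). Here $N$ is fixed, while $n$ varies with $(k,m)$. We free the couplings one at a time. Fix all of them except one, called $a$, and suppose that the brackets vanish identically for $a$ in an infinite progression of step $\eta$. The brackets are entire in $a$.

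In the rational case they are polynomials in $a$. In the hyperbolic case they are Laurent polynomials in $e^{\nu a/2}$, which takes infinitely many values on the progression. In both cases they vanish for all $a$.

In the elliptic case take $\om\in2\Gamma$. Then $\s_s(x+\om)=e^{\zeta_\om(x+\om/2)}\s_s(x)$ for every $s$. Put $\lambda=e^{\zeta_\om(a+\om/2)}$. The shift $a\to a+\om$ multiplies $Z_j$ by $\lambda e^{\zeta_\om q_j}$. It multiplies $Z_{r,\ell}$ by $\lambda^\ell$, because the elements of $\Sigma_\ell$ sum to zero. So it takes $H_l$ to $\lambda^lH_l$ composed with the canonical map $y_j\mapsto e^{\zeta_\om q_j}y_j$. The set of $a$ for which the brackets vanish identically is therefore $2\Gamma$-periodic. Its image in the compact torus $\C/2\Gamma$ is infinite, since $\eta$ is non-torsion. Hence it has an accumulation point, and is all of $\C$.

For independence, fix generic positions and let $y_1\gg\dots\gg y_N\gg1$. For $l\le N$ the term $A=\{1,\dots,l\}$ dominates $H_l$. So the matrix $\partial\log H_l/\partial\log y_j$ tends to a triangular matrix with unit diagonal.

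For the determinant, apply (\ref{fro}) with $x_\alpha=q_\alpha+\ell_\alpha\eta/2$ and $x'_\alpha=q_\alpha-\ell_\alpha\eta/2$. The principal minor of ${\cal K}$ on a set $A$ of total length $l$ is $u^l\s(z+l\eta)/\s(z)$ times the term $A$ of (\ref{H}).
\end{proof}

\noindent{\bf Remark 2:} The functions $H_1,\dots,H_N$ are defined as soon as $t\eta\notin\Gamma$ for $1\le t\le N$. By continuity they commute for all such $\eta$.

\medskip
In the hyperbolic case we can compare with van Diejen's commuting Hamiltonians~\cite{vD1,vD2}. In our notation they are, for $0\le l\le N$,
\[
\hat H_l=\sum_{A}U_{K(A),\,l-|A|}\prod_{j\in A}Z_j\prod_{\{i,j\}\subset A}D_{ij}.
\]
Here $A$ runs over the sets of at most $l$ particles with $A\cap-A=\emptyset$, and $K(A)$ is the set of particles outside $A\cup-A$. The coefficients are
\[
U_{K,p}=(-1)^p\sum_{\substack{I\subset K,\ |I|=p\\ I\cap-I=\emptyset}}\ \prod_{i\in I}w(q_i)\prod_{\{i,j\}\subset I}v(q_i+q_j)\,v(-q_i-q_j)\prod_{\substack{i\in I\\ j\in K\setminus(I\cup-I)}}v(q_i-q_j).
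\]
The next statement extends the comparison made in~\cite{AR1,AR2} from one coupling to five. Analogous relations for other Lax matrices are in~\cite{GF,PG}.

\begin{prop}\label{P3}
In the hyperbolic case, for all couplings and $l\le N$, the difference $H_l-\hat H_l$ is a linear combination of $\hat H_0=1,\hat H_1,\dots,\hat H_{l-1}$ with constant coefficients.
\end{prop}

\begin{proof}
The function $\frac{w(x)}{v(2x)}\prod_jv(x-q_j)$ is $\Gamma$-periodic, and its limits at the two ends of the cylinder do not depend on $q$. Its residue is $\s(\eta)Z_j/y_j$ at $q_j$, and $\s(\eta)Z_{r,1}$ at $\om_r$. Its residues at the remaining poles $\om_r-\eta/2$ do not depend on $q$. By the residue theorem, $H_1-\hat H_1=\sum_rZ_{r,1}+\sum_jZ_j/y_j$ is constant.

Put $\xi_j=e^{-\nu(q_j-q_{j+1})}$ for $1\le j<N$, and $\xi_N=e^{-\nu q_N}$. All the functions involved are holomorphic at $\xi=0$. There $Z_{\pm j}=\Lambda_j^{\pm1}$, where $\Lambda_j$ is a constant multiple of $y_j$. Also $Z_{r,\ell}=C_{r,\ell}$, every $D_{\alpha\beta}$ involving a particle equals $1$, and $U_{K,p}$ is a constant depending only on $|K|$ and $p$. In particular, at $\xi=0$,
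\[
\sum_lu^lH_l=\Theta(u)\prod_{j=1}^N\big(1+u(\Lambda_j+\Lambda_j^{-1})+u^2\big),
\]
where $\Theta=1+O(u)$ has constant coefficients. So at $\xi=0$ both families are unitriangular combinations of the elementary symmetric functions of the $\Lambda_j+\Lambda_j^{-1}$.

Choose constants $c_p$ such that $F=H_l-\hat H_l-\sum_{p<l}c_p\hat H_p$ vanishes at $\xi=0$. The function $F$ commutes with $H_1$. If $F\ne0$, a term $f(y)\,e^{-\nu\sum n_jq_j}$ of lowest degree in $\xi$ must commute with $\sum(\Lambda_j+\Lambda_j^{-1})$. This gives $\sum n_j(\Lambda_j-\Lambda_j^{-1})=0$, which is impossible because the $n_j$ are not all zero. Hence $F=0$.
\end{proof}

\section{Comments}

\noindent{\bf 1.} Avan and Rollet~\cite{AR2} asked whether freezing a rapidity at $i\pi/\beta$ instead of $0$ produces a new integrable system. It does not. This choice replaces $k_r=1$ by $k_r=-1$, so it gives the van Diejen system with $a_r=-\eta$. Their conjecture on folding holds in the following sense: the folded models realize all the couplings (\ref{latt}), and these determine the general hierarchy, in the hyperbolic and in the elliptic case.

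\medskip
\noindent{\bf 2.} The number of particles frozen at a half-period is a sum of two triangular numbers,
\[
k^2+m(m+1)=\tfrac12(m+k)(m+k+1)+\tfrac12(m-k)(m-k+1).
\]
This is consistent with~\cite{BM}, where the components for the group $Z_2$ are labelled by one staircase partition. The one-particle phase space there has one fixed point, whereas ours has two over each half-period.

\medskip
\noindent{\bf 3.} Several questions are not treated here. For generic couplings the matrix ${\cal K}$ generates the Hamiltonians, but we do not claim a Lax equation or an $r$-matrix for it; for a Lax pair see~\cite{Ch}. In the elliptic case we have not expressed the $H_l$, $l\geq2$, through the classical limits of the operators of~\cite{KH,Ra}. Our method is classical and does not give a quantum version of (\ref{H}). Finally, Theorem~\ref{T1} does not cover torsion values of $\eta$, for which strings can close up on $\C/\Gamma$.

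\end{document}
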